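\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\ash}{\text{\raisebox{\depth}{\textexclamdown}}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\sC}{\mathsf C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\renewcommand{\SS}{\mathbb S}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\BD}{BD}
\DeclareMathOperator{\Disj}{Disj}
\DeclareMathOperator{\hoDisj}{hoDisj}
\DeclareMathOperator{\Opens}{Opens}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
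\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}

\theoremstyle{definition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Homotopy Poisson Prefactorization Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the colored operad of unital prefactorization algebras on a space $M$ with values in shifted Poisson algebras is Koszul, and we describe its Koszul resolution explicitly.
The same holds with associative or commutative coefficients, and with no coefficients at all, which extends a theorem of Idrissi and Rabinovich.
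We also prove that the operads of algebraic quantum and classical field theories are Koszul for every orthogonal category.
\end{abstract}

\tableofcontents

\section{Introduction}

A prefactorization algebra on a topological space $M$ assigns a cochain complex $A(U)$ to each open set, and a product $A(U_1)\otimes\dots\otimes A(U_k)\to A(V)$ to each family of disjoint open subsets of $V$ \cite{CG1}.
Idrissi and Rabinovich \cite{IR} proved that the colored operad of non-unital prefactorization algebras is Koszul.
The observables of a field theory carry more structure.
Classical observables take values in $\PP_0$-algebras, that is, Poisson algebras with a bracket of degree $1$, and quantum observables take values in Beilinson--Drinfeld algebras \cite{CG2}.
In algebraic quantum field theory, they take values in associative algebras.
The condition that the structure maps respect these operations is cubic, so Koszul duality does not apply to the obvious presentation.
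For this reason, the construction of a resolution for $\PP_0$-prefactorization algebras was left open in \cite[Section~1.2]{IR}.

We solve this problem by taking as generators the operations $A(U)\otimes A(V)\to A(U\cup V)$ for \emph{all} pairs of open sets, disjoint or not.
In the following statement, $\PP_n$ is the Poisson operad with bracket of degree $1-n$, and the symbol $\EE_0$ stands for the case without coefficients.

\begin{thmABC}[See Proposition~\ref{prop:algebras}, Theorem~\ref{thm:lattice}]\label{thmA}
Let $M$ be a topological space, and let $\cP$ be $\EE_0$, $\Com$, $\As$, or $\PP_n$ with $n\in\mathbb Z$.
The operad $\Disj_M^\cP$ of unital prefactorization algebras on $M$ with values in unital $\cP$-algebras is Koszul.
Its generators are the extension maps $A(U)\to A(V)$, the binary operations $A(U)\otimes A(V)\to A(U\cup V)$, and one constant in $A(\emptyset)$.
\end{thmABC}

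The main theorem of \cite{IR} is the case $\cP=\EE_0$ with the constant removed.
Theorem~\ref{thmA} yields a cofibrant resolution $\hoDisj_M^\cP$, whose algebras can be written down.

\begin{thmABC}[See Propositions~\ref{prop:shuffles} and~\ref{prop:explicit}]\label{thmB}
Let $\cP$ be $\As$ or $\PP_n$.
An algebra over $\hoDisj_M^\cP$ is a family of complexes $A(U)$ with one operation $\mu_{(\nu;\xi_1,\dots,\xi_k)}$ for each $\nu\in\cP^\ash(k)$ and each list in which every $\xi_i$ is a strict chain of open sets or a symbol representing the unit.
These operations satisfy Equation~\eqref{eq:structure}, and they vanish when $\nu$ is a shuffle product of two factors with disjoint supports.
\end{thmABC}

For $\cP=\As$, the higher products thus behave like those of an $A_\infty$-algebra on overlapping supports, and like those of a $C_\infty$-algebra on disjoint supports.
For $\cP=\PP_0$, the resolution deforms to one for Beilinson--Drinfeld prefactorization algebras (Proposition~\ref{prop:BD}).

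The generators in Theorem~\ref{thmA} use unions of open sets.
Unions are not available for disks in a manifold, or for a category of spacetimes.
Such situations are described by orthogonal categories, whose field theory operads were introduced by Benini--Schenkel--Woike \cite{BSW21} for associative algebras and by Bruinsma--Schenkel \cite{BS} in general.
At the price of more binary generators, no hypothesis on the category is needed.

\begin{thmABC}[See Theorem~\ref{thm:category}]\label{thmC}
Let $\sC$ be any orthogonal category, and let $\cP$ be $\Com$, $\Lie$, $\As$, or $\PP_n$.
The operad of $\cP$-valued field theories on $\sC$ is Koszul, with generators in arities $0$, $1$ and $2$.
In particular, the operad of algebraic quantum field theories on $\sC$ is Koszul.
\end{thmABC}

The two most natural further extensions are false.
Theorem~\ref{thmA} does not hold for every Koszul Hopf operad $\cP$, and Theorem~\ref{thmC} does not hold for $\EE_0$; see Section~\ref{sec:counter}.

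Let us compare with earlier work.
Operads of quantum field theories have been resolved by tensoring with the Barratt--Eccles operad \cite{BSW19}, which gives a $\Sigma$-cofibrant operad, and by the Boardman--Vogt construction \cite{Yau}.
Recent work on prefactorization algebras on disks uses the full bar--cobar resolution \cite{BSV,ET}.
When no two morphisms are orthogonal, a field theory is a diagram of algebras; smaller, non-quadratic resolutions are then known in the non-unital case \cite{Markl,Doubek}.
Graph-indexed versions of the classical operads also occur in Lyskov's Koszul theory of contractads \cite{Lyskov}.
There one contracts connected subgraphs, whereas we must contract arbitrary sets of vertices.
We take from \cite{IR} the separation of the unary from the binary part and the use of shuffles of chains, and from Hirsh--Mill\`es \cite{HM} the treatment of units.
The main new step is Proposition~\ref{prop:tens}, which proves that the binary part is Koszul when supports overlap.

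\subsection{Outline}

Section~\ref{sec:operads} defines the operads and collects the homological tools.
Section~\ref{sec:koszul} proves Theorems~\ref{thmA} and~\ref{thmC}, and Section~\ref{sec:description} proves Theorem~\ref{thmB}.
Section~\ref{sec:examples} treats Beilinson--Drinfeld algebras and gives the two counterexamples.

\subsection{Future Directions}

We do not classify the Hopf operads for which Theorem~\ref{thmA} holds.
Our resolutions are also not minimal, since their differentials have linear terms.
It would be useful to know how far they can be reduced when $M$ is a finite space.

\subsection{Conventions}

\begin{enumerate}[nosep]
\item We work over a field $\kk$ of characteristic zero, with cohomological grading. The suspension $s$ has degree $-1$. Every sign written $\pm$ in a formula for an operation or a decomposition is given by the Koszul rule.
\item Operads are colored and may have operations of arity $0$. Trees have their root at the bottom.
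\item We follow the notation of \cite{LV}. Thus $I$ is the unit operad, $B$ and $\Omega$ are the bar and cobar constructions, $\pi\colon BG\to G$ is the universal twisting morphism, $\circ_\kappa$ is a twisted composite product, and $\star$ is the convolution product. A twisted composite product is \emph{acyclic} if its homology is $I$.
\end{enumerate}

\section{The operads encoding prefactorization algebras with coefficients}\label{sec:operads}

\subsection{Koszul theory for filtered operads}

Let $G$ be a weight graded operad with $G^{(0)}=I$.
It is \emph{Koszul} if the homology of $BG$ is concentrated on the trees whose number of vertices equals their weight.
This homology is then the Koszul dual cooperad $G^\ash$.

We use two results from \cite[Sections~6.5--6.6]{LV}.
First, $G\circ_\pi BG$ is acyclic.
Second, let $D$ be a weight graded cooperad with $D^{(0)}=I$, and let $\kappa\colon D\to G$ be a weight-preserving twisting morphism.
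Then $D\circ_\kappa G$ is acyclic if and only if $D\to BG$ is a quasi-isomorphism, if and only if $\Omega D\to G$ is one.
The proofs use only the weight grading and the K\"unneth formula, and they apply with colors and with operations of arity $0$; compare \cite{vdL,HM}.

\begin{definition}\label{def:koszul}
Let $O$ be an operad in graded vector spaces, generated by a sub-$\SS$-module $E$ with $E\cap I=0$.
Let $F_wO$ be the span of the composites of at most $w$ generators.
We say that $O$ is \textbf{Koszul} with respect to $E$ if the weight graded operad $\gr O$ is Koszul.
\end{definition}

In that case $\gr O$ is quadratic.
Hence $O$ is presented by $E$ and the space of all quadratic-linear-constant relations that hold in $O$, and $\gr O$ is the associated quadratic operad.
The conditions of minimality of the generators and maximality of the relations hold by construction.
So $O$ is Koszul in the sense of \cite{HM}, or of \cite[Section~7.8]{LV} and \cite{IR} when there are no constant terms.

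The next lemma is due to Hirsh--Mill\`es \cite{HM} for one color.
We include a proof that covers the colored case.

\begin{lemma}\label{lem:resolution}
Let $O$ be Koszul with respect to $E$.
Put $K=(\gr O)^\ash$, and let $\kappa\colon K\to K^{(1)}=sE\to O$ be the canonical map of degree $1$.
There is a unique coderivation $\delta$ of $K$, lowering the weight by one and vanishing on $K^{(1)}$, such that
\[
\theta\coloneqq\kappa\delta+\kappa\star\kappa
\]
takes values in $I$.
Let $\cF$ be the free operad on $s^{-1}\overline K$, and let $u\colon K\to\cF$ be the tautological map.
Then the equation
\begin{equation}\label{eq:MC}
du+u\delta+u\star u=\theta
\end{equation}
defines a differential on $\cF$, and the map $p\colon\cF\to O$ given by $pu=\kappa$ is a cofibrant resolution.
\end{lemma}

\begin{proof}
Give a tree in $\cF$ with $v$ vertices and total weight $w$ the \emph{syzygy degree} $w-v$.
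The cobar differential $d_2$, defined by $d_2u=-u\star u$, lowers this degree by one, and $(\cF,d_2)$ resolves $\gr O$.

We construct $d$ by induction on the weight, so that it lowers the syzygy degree by one, $d-d_2$ lowers the weight, $d^2=0$, and $pd=0$.
Suppose that $d$ is defined on the generators of weight less than $w$.
Then $F_{w-1}\cF\to F_{w-1}O$ is a quasi-isomorphism, because it is one on the associated graded.
Let $x$ be a generator of weight $w$.
We put $dx=d_2x-y$, with $y$ chosen as follows.

If $w=2$, let $y$ be the unique element of $I\oplus E$ with $py=pd_2x$.
If $w\geq3$, then $d(d_2x)$ is a cycle of $F_{w-1}\cF$ killed by $p$.
It therefore equals $dy$ for some $y\in F_{w-1}\cF$ of syzygy degree $w-2$.
Such a $y$ is necessarily a generator of weight $w-1$.
It is unique, because $d_2$ is injective on generators of weight at least $2$.
So $y$ depends linearly and equivariantly on $x$.

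The resulting differential has the form \eqref{eq:MC}.
The part of $d^2=0$ that lowers the weight by one says that $\delta$ is a coderivation.
The map $p$ is a quasi-isomorphism, and $\cF$ is cofibrant because its generators are attached weight by weight.
Finally, the condition on $\theta$ determines $\delta$ on $K^{(2)}$, and a coderivation of $K$ is determined by its component in $K^{(1)}$.
\end{proof}

\subsection{Graph algebras}

A \emph{coefficient operad} is one of the non-unital operads $\cP=\Com$, $\Lie$, $\As$, $\PP_n$.
We write $\cP_+$ for its unital version; the unit of a Lie algebra is a chosen central element.
The \emph{bracket} $\lambda\in\cP(2)$ is, respectively, zero, the Lie bracket, the commutator, and the Poisson bracket.
We use the following classical facts \cite{LV}.
\begin{enumerate}[nosep,label=(P\arabic*)]
\item\label{P1} The operad $\cP$ is binary and Koszul.
\item\label{P2} The map $\lambda(-,y)$ is a derivation of every operation of $\cP_+$. In particular, it kills the unit.
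\item\label{P3} If $\cP\neq\Com$, the suboperad $\cL$ generated by $\lambda$ is an operadic suspension of $\Lie$, and $\cP$ is free as a right $\cL$-module. Indeed, $\cP\cong\Com\circ\cL$ for $\PP_n$, and also for $\As$ by the Poincar\'e--Birkhoff--Witt symmetrization map.
\end{enumerate}

\begin{definition}
Let $\Gamma$ be a simple graph on a finite set $S$.
The \textbf{graph algebra} $\cP\langle\Gamma\rangle$ is the $\cP$-algebra with generators $x_i$ of degree $0$, for $i\in S$, and relations $\lambda(x_i,x_j)=0$ for distinct non-adjacent vertices $i,j$.
We write $\cP(\Gamma)$ for its part that is linear in each generator, which is a quotient of $\cP(S)$.
For $S=\emptyset$, we put $\cP(\Gamma)=\cP_+(0)=\kk$.
\end{definition}

\begin{lemma}\label{lem:graph}
Let $\cP\neq\Com$, and let $\Gamma$ have $r\geq1$ vertices.
Consider the part of the Koszul complex $\cP^\ash\circ_\kappa\cP\langle\Gamma\rangle$ that is linear in each generator.
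Its homology is zero if $\Gamma$ has an edge.
Otherwise its homology is a line, lying in the component of $\cP^\ash(r)$.
\end{lemma}

\begin{proof}
For $\cP=\As$, this is a result of Cartier--Foata \cite{CF} and Fr\"oberg \cite{Fro}, whose proof we recall.
The algebra $R=\kk\oplus\As\langle\Gamma\rangle$ is the algebra of the monoid in which non-adjacent generators commute.
The Koszul complex is the reduced bar complex of $R$, and the component of $\As^\ash(j)$ computes $\Tor_j^R(\kk,\kk)$.
Consider the complex of free right $R$-modules with one generator $e_J$ for each set $J$ of pairwise non-adjacent vertices, and with the exterior differential $de_J=\sum_{j\in J}\pm e_{J\setminus j}\,x_j$.
Grade it by the monoid, giving $e_Jv$ the degree $(\prod_{j\in J}x_j)v$.
The monoid is cancellative, and the letters with which an element $t$ can begin are pairwise non-adjacent.
The component of degree $t$ is the augmented chain complex of the simplex on these letters, so it is exact for $t\neq1$.
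Thus the $e_J$ form a basis of $\Tor^R(\kk,\kk)$, which proves the claim for $\As$.

In general, $\cP\langle\Gamma\rangle=\cP\circ_\cL\cL\langle\Gamma\rangle$, since both sides have the same universal property.
By \ref{P1} and \ref{P3}, the complexes $\cP^\ash\circ_\kappa\cP$ and $\cL^\ash\circ_\kappa\cL$ are resolutions of $I$ by free right $\cL$-modules.
They are therefore homotopy equivalent.
Applying the additive functor $-\circ_\cL\cL\langle\Gamma\rangle$ gives
\[
\cP^\ash\circ_\kappa\cP\langle\Gamma\rangle\simeq\cL^\ash\circ_\kappa\cL\langle\Gamma\rangle,
\]
compatibly with the arity of the left factors and with the degree in each $x_i$.
Taking $\cP=\As$ proves the claim for $\Lie$.
An operadic suspension only tensors the multilinear part with a graded line, so the claim holds for $\cL$, and hence for $\PP_n$.
\end{proof}

\subsection{The operads \texorpdfstring{$\cP_\sC$ and $\Disj^\cP$}{P\_C and Disj}: definitions and basic properties}

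An \emph{orthogonal category} \cite{BSW21} is a small category $\sC$ with a symmetric relation $f\perp g$ on pairs of morphisms with a common target.
The relation is required to be stable under precomposition of either morphism and under postcomposition of both.
The basic example is the poset $\Opens(M)$, in which orthogonal means disjoint.
For morphisms $f_i\colon c_i\to c$, let $\Gamma(f_1,\dots,f_k)$ be the graph on $\{1,\dots,k\}$ in which $i\neq j$ are adjacent when $f_i\not\perp f_j$.

\begin{definition}
The operad $\cP_\sC$ has the objects of $\sC$ as colors, and
\[
\cP_\sC\binom{c}{c_1,\dots,c_k}=\bigoplus_{f_i\colon c_i\to c}\cP\bigl(\Gamma(f_1,\dots,f_k)\bigr),\qquad k\geq0.
\]
Its composition is induced by those of $\cP_+$ and $\sC$.
We put $\Disj_M^\cP=\cP_{\Opens(M)}$.
\end{definition}

To see that the composition is well defined, note that the kernel of $\cP(k)\to\cP(\Gamma)$ is spanned by the operations that contain $\lambda(x_i,x_j)$ with $f_i\perp f_j$.
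Inserting such an operation into another one gives an operation of the same kind, by stability under postcomposition.
Substituting an operation for one of its inputs gives a sum of operations of the same kind, by \ref{P2} and stability under precomposition.

We define $\Disj_M^{\EE_0}$ by the same formula, with $\EE_0(\Gamma)=\kk$ if $\Gamma$ has no edges and $\EE_0(\Gamma)=0$ otherwise.
This is the operad of unital prefactorization algebras.
Its part of positive arity is the operad studied in \cite{IR}.

The following description is an Eckmann--Hilton argument; compare \cite{BPSW} for $\As$.

\begin{proposition}\label{prop:algebras}
An algebra over $\cP_\sC$ is a functor $A$ from $\sC$ to $\cP_+$-algebras such that $\lambda(A(f)a,A(g)b)=0$ whenever $f\perp g$.
For $\cP=\Com,\As,\PP_n$, an algebra over $\Disj_M^\cP$ is the same as a unital prefactorization algebra in the symmetric monoidal category of $\cP_+$-algebras.
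\end{proposition}

\begin{proof}
For the empty relation, $\cP_\sC$ is the operad of diagrams of $\cP_+$-algebras.
In general, it is the quotient of that operad by the ideal generated by the brackets indexed by orthogonal pairs.
This proves the first statement.

For the second, a morphism of unital algebras $A_1\otimes\dots\otimes A_k\to A$ amounts to morphisms $A_i\to A$ whose images have pairwise vanishing brackets.
It sends $a_1\otimes\dots\otimes a_k$ to the product of the images.
In a prefactorization algebra, the nullary structure map $\kk\to A(U)$ must be the unit.
Hence the restriction of a structure map $\bigotimes_iA(U_i)\to A(V)$ to the $i$-th factor is the extension map $A(U_i)\to A(V)$.
So the structure maps are determined by the underlying functor, and they exist exactly when the bracket condition holds.
\end{proof}

Thus $\cP_\sC$ is the field theory operad of \cite{BSW21,BS}.

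An \emph{orthogonal semilattice} is a poset $L$ with binary joins, written $U\cup V$, and a symmetric relation $\perp$ such that $U\perp V$ and $U'\leq U$ imply $U'\perp V$.
We do not assume that $\perp$ is preserved by joins; this will matter in Section~\ref{sec:category}.
We regard $L$ as an orthogonal category.
Whenever $L$ is in use, $\cP$ is a coefficient operad, or else $\cP=\EE_0$ and $L=\Opens(M)$.

\begin{definition}
An operation of $\cP_L$ is \textbf{tight} if its output color is the join of its input colors.
The tight operations of positive arity form a suboperad $T$, which we weight by the arity minus one.
We write $T(U_1,\dots,U_k)=\cP(\Gamma(U_1,\dots,U_k))$, omitting the output color.
\end{definition}

The operad $T$ is generated by $T(2)$.
If $U_i'\leq U_i$ for all $i$, deleting edges gives a \emph{restriction map}
\[
T(U_1,\dots,U_k)\to T(U'_1,\dots,U'_k),\qquad x\mapsto x|.
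\]
These maps are transitive and compatible with composition.
They therefore also act on $BT$ and on its homology.

Suppose now that $L$ has a least element $\emptyset$, the join of the empty family, and put $O=\cP_L$.
Let $E_L\subset O$ be spanned by the extension maps $\iota_U^V$ for $U<V$, by $T(2)$, and by the unit $1$ of color $\emptyset$.

\begin{lemma}\label{lem:gr}
The module $E_L$ generates $O$. Let $G=\gr O$.
The suboperad $G_{\leq1}$ of operations of arity at most one has a basis consisting of the identities, the $\iota_U^V$, the unit $1$, and the $\iota_\emptyset^V\circ1$.
The composite of two extension maps is zero in $G$, and $G\cong G_{\leq1}\circ T$ as a left $G_{\leq1}$-module.
\end{lemma}

\begin{proof}
Give an operation of arity $k$ the weight $b+t$.
Here $b=k-1$ for $k\geq1$ and $b=1$ for $k=0$, while $t=0$ for a tight operation and $t=1$ otherwise.
Both $b$ and $t$ are subadditive under composition, and $E_L$ is the part of weight one.
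A non-tight operation is uniquely an extension map composed with a tight operation.
So every operation of weight $w$ is a linear combination of composites of $w$ generators.
It follows that $F_wO$ is the sum of the components of weight at most $w$.
Thus $G$ has the same underlying $\SS$-module as $O$, and a composite in $G$ is the composite in $O$ if the weights add, and zero otherwise.
The statements follow.
\end{proof}

\section{Proof of the Koszul property}\label{sec:koszul}

\subsection{The binary part}

Fix colors $U_1,\dots,U_k\in L$, and put $U_J=\bigcup_{i\in J}U_i$ for $J\subseteq\{1,\dots,k\}$.
A partition of $\{1,\dots,k\}$ is \emph{orthogonal} if $U_J\perp U_{J'}$ for any two distinct blocks $J,J'$.
The partition with one block is orthogonal.
The proof of the next proposition is modeled on the change of rings arguments for Koszul algebras in \cite[Chapter~2]{PP}.

\begin{proposition}\label{prop:tens}
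The operad $T$ is Koszul.
If $\cP$ is $\Lie$, $\As$ or $\PP_n$, then the natural map $\cP^\ash(k)\to T^\ash(U_1,\dots,U_k)$ is surjective, and
\begin{equation}\label{eq:dimension}
\dim\cP^\ash(k)=\sum_{\varpi\ \mathrm{orthogonal}}\ \prod_{J\in\varpi}\dim T^\ash\bigl((U_i)_{i\in J}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The input colors of a tree in $BT$ determine all its other colors.
So for $\cP=\Com$, each component of $BT$ is a component of $B\Com$.
For $\cP=\EE_0$, the same is true if the $U_i$ are pairwise disjoint, and the component is zero otherwise, as observed in \cite{IR}.
We now treat the remaining cases, by induction on $k$.

Let $\widetilde T$ be the operad $T$ for the empty orthogonality relation.
Its components are those of $\cP$, so it is Koszul, and the components of $\widetilde T^\ash$ are those of $\cP^\ash$.
Using the quotient map $\widetilde T\to T$, form the two-sided twisted complex
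\[
W=\bigl(\widetilde T^\ash\circ_\kappa T\circ_\pi BT\bigr)(U_1,\dots,U_k).
\]
It is finite-dimensional.
Grade it homologically by the weight of the first factor plus the number of vertices in the last factor.
The augmentation $T\circ_\pi BT\to I$ is a quasi-isomorphism of left $T$-modules.
Filtering by the weight of the first factor, we find that $W\to\cP^\ash(k)$ is a quasi-isomorphism.
Hence $H(W)$ is concentrated in degree $k-1$.

Let $Z\subset W$ be the subcomplex on which the factor $\widetilde T^\ash\circ T$ has arity $r\geq2$.
Then $W/Z=BT(U_1,\dots,U_k)$.
Filter $Z$ by $r$.
The part of the differential coming from $\pi$ increases $r$, and the other parts preserve it.
The associated graded complex is therefore
\[
\bigoplus_{\varpi=\{J_1,\dots,J_r\},\ r\geq2}
\bigl(\widetilde T^\ash\circ_\kappa T\bigr)(U_{J_1},\dots,U_{J_r})\otimes\bigotimes_{a=1}^rBT\bigl((U_i)_{i\in J_a}\bigr),
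\]
where $\varpi$ runs over the partitions of $\{1,\dots,k\}$.
The first tensor factor is the complex of Lemma~\ref{lem:graph} for the graph $\Gamma(U_{J_1},\dots,U_{J_r})$.
Its homology is a line in degree $r-1$ if $\varpi$ is orthogonal, and zero otherwise.
By induction, the homology of the factor indexed by $a$ lies in degree $|J_a|-1$.
Hence $H(Z)$ is also concentrated in degree $k-1$.

The long exact sequence now shows that $H_j(W/Z)=0$ for $j<k-1$.
A tree in $W/Z$ has at most $k-1$ vertices.
So $T$ is Koszul in this arity, and there is an exact sequence
\[
0\to H_{k-1}(Z)\to H_{k-1}(W)\to T^\ash(U_1,\dots,U_k)\to0.
\]
Taking dimensions gives \eqref{eq:dimension}.
Finally, the construction is natural in the map $\widetilde T\to T$, which induces an isomorphism on $H(W)$.
So the surjection above factors through the natural map $\widetilde T^\ash\to T^\ash$, and that map is surjective.
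\end{proof}

\subsection{Extension maps and units}

In this subsection, $L$ has a least element and $O=\cP_L$.
We construct a candidate for the Koszul dual of $O$, and then show that its Koszul complex is acyclic.

Let $H$ be the normalized chain complex of the nerve of $L$.
It has a basis of strict chains $\sigma=[V_r>\dots>V_0]$, of degree $-r$, and we write $\tp\sigma=V_r$ and $\bt\sigma=V_0$.
Its differential $d_H$ is the alternating sum of the faces, and the face that omits $V_r$ has the sign $+$.
Give $H$ the Alexander--Whitney coproduct
\[
\sigma\mapsto\sum_j\,[V_r>\dots>V_j]\otimes[V_j>\dots>V_0],
\]
and the product given by the shuffle map followed by the join.
The shuffle map is associative and symmetric, and it is a morphism of dg coalgebras \cite[Section~17]{EM}.
So $H$ is a graded commutative dg bialgebra, with unit $[\emptyset]$.
For example,
\[
[U'>U]\cdot[V]=[U'\cup V>U\cup V],
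\]
where the right side is zero if $U'\cup V=U\cup V$.

Let $N$ be the following cooperad, with zero differential.
Each chain $\sigma$ of length $r$ is a unary element of weight $r$, with input $\bt\sigma$ and output $\tp\sigma$, and it is decomposed by the coproduct of $H$.
There is also one primitive nullary element $f$, the \emph{cork}, of color $\tp f=\emptyset$, degree $-1$ and weight $1$.
For a family $A=\{A(U)\}_{U\in L}$, we have
\[
N(A)=\kk f\oplus\bigoplus_\sigma\sigma\otimes A(\bt\sigma).
\]
A graded left $H$-comodule $(X,\rho)$ splits into colors through the projection $H\to H^0$.
An $N$-coalgebra is the same as such a comodule together with a comodule map $X\to\kk f$, where $\rho(f)=[\emptyset]\otimes f$.

For such an $X$, we make $T^\ash(X)$ into a comodule by
\[
\rho(\nu;x_1,\dots,x_k)=\sum\pm\,h_1\cdots h_k\otimes(\nu;x_1',\dots,x_k'),
\qquad\text{where }\rho(x_i)=\sum h_i\otimes x_i'.
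\]
Here and below, \emph{we restrict $\nu$ whenever the colors of its arguments are lowered}.
The counit and the decomposition of $T^\ash(X)$ are comodule maps, because $H$ is a commutative bialgebra and restriction commutes with decomposition.
We use the counit to define $T^\ash(X)\to X\to\kk f$.
Thus the comonad $T^\ash$ lifts to $N$-coalgebras.
Such a lift is a distributive law \cite{Beck}, and it makes
\[
D\coloneqq T^\ash\circ N
\]
a weight graded cooperad.

The elements of $D$ are spanned by the symbols $\xi=(\nu;\xi_1,\dots,\xi_k)$, where each $\xi_i$ is a chain or the cork, and $\nu\in T^\ash(\tp\xi_1,\dots,\tp\xi_k)$.
The infinitesimal decomposition is
\begin{equation}\label{eq:decomposition}
\Delta_{(1)}\xi=\sum\pm\Bigl(\nu';\ \prod_{i\in J}\xi_i',\ (\xi_i)_{i\notin J}\Bigr)\circ_J\bigl(\nu'';(\xi_i'')_{i\in J}\bigr).
\end{equation}
The sum runs over the terms $\nu'\circ_J\nu''$ of $\Delta_{(1)}\nu$, including those with an identity factor, and over the terms $\xi_i'\otimes\xi_i''$ of $\rho(\xi_i)$ for $i\in J$.

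For a chain $\sigma$, let $\partial\sigma$ be $d_H\sigma$ without the face that omits $\bt\sigma$, and put $\partial f=0$.
Define
\begin{equation}\label{eq:delta}
\tilde\delta\xi=\sum_i\pm(\nu;\xi_1,\dots,\partial\xi_i,\dots,\xi_k),
\end{equation}
and let $\delta\xi$ be the sum of those terms of $\tilde\delta\xi$ that have the same output color as $\xi$.
Thus $\delta$ keeps all the inner faces, and it keeps a top face exactly when the join of the tops is unchanged.

\begin{lemma}\label{lem:coderivation}
The map $\delta$ is a coderivation of $D$.
\end{lemma}

\begin{proof}
Fix a family $A$ of graded vector spaces, and put $X=N(A)$, so that $D(A)=T^\ash(X)$.
On $X$ we have $\rho\partial=(d_H\otimes1+1\otimes\partial)\rho$.
The same identity holds for $\tilde\delta$ on $T^\ash(X)$, because the product of $H$ is a chain map.
Let $\tau\colon H\to\kk$ be $1$ on chains of length one and $0$ on all other chains.
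The terms of $\tilde\delta$ that lower the output color add up to $(\tau\otimes1)\rho$.
Hence
\[
\delta=\tilde\delta-(\tau\otimes1)\rho.
\]

A color-preserving map $\phi\colon D(A)\to A$ is equivalent to a comodule map $\hat\phi=(1\otimes\phi)\rho\colon T^\ash(X)\to X$ with no component along $f$.
By \eqref{eq:decomposition}, the product $\phi\star\psi$ corresponds to the map
\[
(\nu;x_1,\dots,x_k)\mapsto\sum\pm\,\hat\phi\bigl(\nu';\hat\psi(\nu'';(x_i)_{i\in J}),(x_i)_{i\notin J}\bigr).
\]
The commutator $\hat\phi\mapsto\partial\hat\phi-(-1)^{|\phi|}\hat\phi\tilde\delta$ is a derivation of this product, and it preserves comodule maps.
Its component in $A$ is
\[
(\tau\otimes1)\hat\phi-(-1)^{|\phi|}\phi\tilde\delta
=(-1)^{|\phi|}\phi\bigl((\tau\otimes1)\rho-\tilde\delta\bigr)
=-(-1)^{|\phi|}\phi\delta.
\]
So $\phi\mapsto-(-1)^{|\phi|}\phi\delta$ is a derivation of $\Hom_\SS(D,\End_A)$ for every $A$.
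A free operad embeds in the endomorphism operad of a free algebra, so this implies that $\delta$ is a coderivation.
\end{proof}

Define $\kappa\colon D\to O$ to be zero outside weight one, and put
\[
\kappa(sx)=x\quad\text{for }x\in T(2),\qquad\kappa[V>U]=-\iota_U^V,\qquad\kappa(f)=1.
\]

\begin{lemma}\label{lem:theta}
The map $\theta=\kappa\delta+\kappa\star\kappa$ takes values in $I$.
It is supported on the elements $(sx;[U],f)$, where its value is $\pm x(-,1)\in\kk\cdot\id_U$.
\end{lemma}

\begin{proof}
Only weight two contributes, and there are four kinds of elements.

On $T^\ash(3)$, both terms vanish.
On $[W>V>U]$, we have $\kappa\delta=\iota_U^W$ and $\kappa\star\kappa=-\iota_V^W\iota_U^V$, which cancel.
On $(sx;[U],f)$, the map $\delta$ vanishes and $\kappa\star\kappa=\pm x\circ_21$.

It remains to consider $\xi=(sx;e,[V])$ with $e=[U'>U]$.
Put $\epsilon=(-1)^{|sx|}$ and $\bar e=e\cdot[V]$.
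The reduced decomposition of $\xi$ is $sx\circ_1e+\epsilon\,\bar e\circ sx|$.
If $\bar e\neq0$, then $\delta\xi=0$ and
\[
(\kappa\star\kappa)(\xi)=\epsilon\bigl(-x\circ_1\iota_U^{U'}+\iota_{U\cup V}^{U'\cup V}\circ x|\bigr)=0.
\]
If $\bar e=0$, then $x\circ_1\iota_U^{U'}=x|$.
In this case $(\kappa\star\kappa)(\xi)=-\epsilon\,x|$ and $\kappa\delta\xi=\epsilon\,x|$, which cancel.
\end{proof}

\begin{theorem}\label{thm:lattice}
The operad $O=\cP_L$ is Koszul with respect to $E_L$.
Its Koszul dual is the cooperad $D$, with the coderivation $\delta$ and the curvature $\theta$ defined above.
In particular, this holds for $\Disj_M^\cP$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:theta}, $\kappa\star\kappa$ takes values in $F_1O$.
So $\kappa$ induces a weight-preserving twisting morphism $D\to G=\gr O$.
We show that $D\circ_\kappa G$ is acyclic.

First, $N\circ_\kappa G_{\leq1}$ is acyclic.
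Indeed, use the basis of Lemma~\ref{lem:gr}.
Let $\sigma$ be a chain of positive length, let $\sigma'$ be obtained by omitting its bottom element, and let $\iota$ be the extension map of the omitted edge.
Up to sign, the differential acts by
\[
(\sigma;\id)\mapsto(\sigma';\iota),\qquad(\sigma;1)\mapsto(\sigma';\iota\circ1),\qquad f\mapsto([\emptyset];1).
\]
This pairs off all the basis elements except the identities.
Since $G\cong G_{\leq1}\circ T$, the inclusion $T\to N\circ_\kappa G$ is a quasi-isomorphism.

Next, filter $D\circ_\kappa G=T^\ash\circ N\circ G$ by the weight of the factor $T^\ash$.
The differential splits off an element of weight one from the top of $D$ and composes it with $G$.
By \eqref{eq:decomposition}, this lowers the filtration if that element is binary.
The remaining terms give the differential of $N\circ_\kappa G$ in each slot.
So the associated graded complex is $T^\ash\circ(N\circ_\kappa G)$, and the inclusion of the subcomplex
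\[
T^\ash\circ_\kappa T\subset D\circ_\kappa G
\]
is a quasi-isomorphism.
This subcomplex is acyclic by Proposition~\ref{prop:tens}.

It follows that $D\to BG$ is a quasi-isomorphism.
Since $\kappa$ is concentrated in weight one, this map sends $D^{(w)}$ to trees with $w$ vertices.
Hence $G$ is Koszul and $G^\ash\cong D$.
Lemmas~\ref{lem:coderivation} and~\ref{lem:theta} identify $\delta$ and $\theta$ with the maps of Lemma~\ref{lem:resolution}.
\end{proof}

\begin{remark}
The same proof, with the unit and the cork omitted, shows that the part of $\cP_L$ of positive arity is a Koszul quadratic-linear operad.
For $\cP=\EE_0$, this is the theorem of \cite{IR}.
\end{remark}

\subsection{Arbitrary orthogonal categories}\label{sec:category}

\begin{theorem}\label{thm:category}
Let $\sC$ be an orthogonal category and $\cP$ a coefficient operad.
Then $\cP_\sC$ is Koszul with respect to the module $E_\sC$ spanned by the non-identity morphisms, the units of all colors, and all the binary operations.
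\end{theorem}

\begin{proof}
Give the identities weight $0$, the other morphisms and the units weight $1$, and the operations of arity $k\geq2$ weight $k-1$.
An operation of arity $k\geq2$ and output color $c$ is a linear combination of composites of $k-1$ binary operations with output color $c$.
Weights add when two operations of arity at least two are composed.
For every other composite of two operations of positive weight, the weight is less than the sum.
So this weight describes the filtration of Definition~\ref{def:koszul}, and all those other composites vanish in $G=\gr\cP_\sC$.

Let $O'\subset\cP_\sC$ be the suboperad spanned by the identities and the operations of arity at least two.
Cut the trees of $BG$ at their unary and nullary vertices, all of which have weight one.
This writes $BG$ as a direct sum of coinvariants, under finite groups, of tensor products of such vertices and of components of $BO'$.
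It therefore suffices to show that, in arity $k$, the homology of $BO'$ is concentrated on trees with $k-1$ vertices.
We use induction on $k\geq2$, and we fix the output color $c$.

In a tree of $BO'$, each input edge of a vertex carries a morphism from its own color to the output color of that vertex.
Define the \emph{core} of the tree to be the largest subtree that contains the root vertex and whose internal edges all carry identity morphisms.
Let $r$ be the number of inputs of the core, so that $2\leq r\leq k$.
Contracting an edge inside the core, or an edge that does not touch it, changes neither the inputs of the core nor their morphisms.
Contracting an input edge of the core strictly increases $r$.

Filter by $r$.
The associated graded complex is a direct sum of complexes
\[
C(g_1,\dots,g_r)\otimes B_1\otimes\dots\otimes B_r.
\]
Here the $g_a$ are the morphisms on the inputs of the core.
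The complex $B_a$ is the component of $BO'$ above the $a$-th input; it has some arity $k_a<k$, and $\sum_ak_a=k$.
The complex $C(g_1,\dots,g_r)$ is spanned by the trees whose leaves carry the $g_a$ and whose internal edges carry $\id_c$.

Let $L=\{\ell_1,\dots,\ell_r,\top\}$ be the poset in which the $\ell_a$ are pairwise incomparable and $\top$ is the greatest element.
Attach $g_a$ to $\ell_a$ and $\id_c$ to $\top$.
Call two elements orthogonal if the attached morphisms are.
Since $g_a=\id_c\circ g_a$, stability under precomposition makes $L$ an orthogonal semilattice.
For this $L$, we have
\[
C(g_1,\dots,g_r)=BT(\ell_1,\dots,\ell_r).
\]
By Proposition~\ref{prop:tens}, its homology lies on trees with $r-1$ vertices.
By induction, the homology of $B_a$ lies on trees with $k_a-1$ vertices.
The total is $k-1$, as required.
\end{proof}

\section{Description of homotopy prefactorization algebras}\label{sec:description}

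We first determine $T^\ash$.
For $\cP=\Com$, its components are $\Com^\ash(k)$.
For $\cP=\EE_0$, they are $\Com^\ash(k)$ on pairwise disjoint colors, and zero otherwise.

For $\cP=\Lie,\As,\PP_n$, the Koszul dual operad is, up to suspension, $\cQ=\Com,\As,\PP_n$ respectively \cite{LV}.
The annihilator of $\lambda\in\cP(2)$ is spanned by the bracket of $\cQ$.
Given a partition $\varpi$ of a finite set $S$, take the tensor product, over $J\in\varpi$, of the free unital $\cQ$-algebras on the sets $J$.
Evaluating an operation on the generators of this algebra gives a map
\[
\Delta_\varpi\colon\cQ(S)\to\bigotimes_{J\in\varpi}\cQ(J).
\]
We call its transpose, with the suspensions restored, the \emph{shuffle product} $\bigotimes_J\cP^\ash(J)\to\cP^\ash(S)$.
For $\As$, this is the usual signed shuffle product of words.
For $\PP_n$, the space $\cP^\ash(S)$ is spanned by graded symmetric products of words, each word being taken modulo shuffles, and $\Delta_\varpi$ is dual to this symmetric product.

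\begin{proposition}\label{prop:shuffles}
Let $\cP$ be $\Lie$, $\As$ or $\PP_n$.
Then $T^\ash(U_1,\dots,U_k)$ is the quotient of $\cP^\ash(k)$ by the shuffle products indexed by orthogonal partitions with at least two blocks.
For $L=\Opens(M)$, partitions with two blocks suffice.
\end{proposition}

\begin{proof}
Put $S=\{1,\dots,k\}$.
By Proposition~\ref{prop:tens}, the dual of $T^\ash(U_1,\dots,U_k)$ is a subspace $Y(S)$ of $\cQ(S)$.
Since $T^\ash$ is cogenerated in arity two, $Y(S)$ is spanned by the binary tree monomials that carry the bracket of $\cQ$ at every vertex whose two input colors are orthogonal.
Let $Y'(S)$ be the intersection of the kernels of the $\Delta_\varpi$, over the orthogonal partitions with at least two blocks.
We must show that $Y(S)=Y'(S)$.

Take such a partition $\varpi$ and such a monomial.
Among the vertices whose leaves do not all lie in one block, choose one that has no other above it.
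Its two inputs lie in distinct blocks, so they are orthogonal and the vertex carries the bracket.
The bracket of elements from distinct tensor factors is zero.
Hence $Y(S)\subseteq Y'(S)$.

To compare dimensions, write $\cQ(S)=\bigoplus_\alpha\cQ_\alpha$.
Here $\alpha$ runs over the partitions of $S$, and $\cQ_\alpha$ is spanned by the symmetrized products of iterated brackets on the blocks of $\alpha$.
The map $\Delta_\varpi$ kills $\cQ_\alpha$ unless $\alpha$ refines $\varpi$, and it is injective on the sum of the other summands.
So $Y'(S)$ is the sum of the $\cQ_\alpha$ for which $\alpha$ refines no orthogonal partition with at least two blocks.
Call these $\alpha$ \emph{connected}.

A common refinement of two orthogonal partitions by intersection of blocks is orthogonal.
So is the result of refining the blocks of an orthogonal partition by orthogonal partitions.
Thus each $\alpha$ refines a unique orthogonal partition on all of whose blocks it is connected, namely the finest orthogonal partition that it refines.
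It follows that
\[
\dim\cQ(S)=\sum_{\varpi\ \mathrm{orthogonal}}\ \prod_{J\in\varpi}\dim Y'(J).
\]
By \eqref{eq:dimension}, the numbers $\dim Y(J)$ satisfy the same recursion.
Hence $\dim Y(S)=\dim Y'(S)$ by induction on $k$.

For open sets, merging blocks preserves orthogonality.
The last statement then follows from the associativity of the shuffle product.
\end{proof}

\begin{remark}
For $\As$ and $\PP_n$, we have $\dim\cQ_\alpha=\prod_{J\in\alpha}(|J|-1)!$.
So $\dim T^\ash(U_1,\dots,U_k)$ counts the permutations whose partition into cycles is connected.
For open sets, this number is $k!$ when the intersection graph is connected, and $(k-1)!$ when the sets are pairwise disjoint.
\end{remark}

Let $\hoDisj_M^\cP\to\Disj_M^\cP$ be the cofibrant resolution given by Lemma~\ref{lem:resolution} and Theorem~\ref{thm:lattice}.

\begin{proposition}\label{prop:explicit}
An algebra over $\hoDisj_M^\cP$ is a family of cochain complexes $A(U)$ with maps
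\[
\mu_\xi\colon\bigotimes_{i\,:\,\xi_i\neq f}A(\bt\xi_i)\longrightarrow A(\tp\xi_1\cup\dots\cup\tp\xi_k),
\]
one for each $\xi=(\nu;\xi_1,\dots,\xi_k)\in D$ of positive weight, subject to the following conditions.
\begin{enumerate}[nosep]
\item The map $\mu_\xi$ has degree $1+|\nu|+\sum_i|\xi_i|$, and it depends linearly and equivariantly on $\xi$.
\item With $\delta$ as defined after \eqref{eq:delta} and $\theta$ as in Lemma~\ref{lem:theta}, we have
\begin{equation}\label{eq:structure}
d(\mu_\xi)+\mu_{\delta\xi}+\sum(-1)^{|\xi'|}\mu_{\xi'}\circ_J\mu_{\xi''}=\theta(\xi).
\end{equation}
The sum runs over the terms $\xi'\circ_J\xi''$ of \eqref{eq:decomposition}, taken with their signs, in which both factors have positive weight.
\end{enumerate}
\end{proposition}

\begin{proof}
A morphism from the resolution to $\End_A$ is determined by its values on the generators, and compatibility with the differentials is Equation~\eqref{eq:MC}.
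\end{proof}

Together with Proposition~\ref{prop:shuffles}, this proves Theorem~\ref{thmB}.
For $\As$, we have $|\nu|=1-k$.
For $\PP_n$, a product of $m$ words with $k$ letters in all has degree $|\nu|=m-k-n(m-1)$.
In characteristic zero, a quasi-isomorphism of colored dg operads induces a Quillen equivalence between their categories of algebras \cite{Hinich}.
So these homotopy algebras have the same homotopy theory as the strict ones.

\begin{example}
Let $\cP=\PP_0$, with product $\mu$.
The operations of weight one are the extension maps, the unit, a product for every pair of open sets, and a bracket for every pair that meets.
In weight two, $(s\mu;[U],f)$ gives a homotopy between $a\cdot1$ and $a$.
If $U\subsetneq U'$, and $V$ meets $U'$ but not $U$, then $\lambda|=0$.
In that case $(s\lambda;[U'>U],[V])$ gives a null-homotopy of $\lambda(\iota_U^{U'}a,b)$.
So the bracket is local up to a specified homotopy.
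\end{example}

\section{Examples}\label{sec:examples}

\subsection{Beilinson--Drinfeld prefactorization algebras}

Let $\beta$ be the derivation of $(\PP_0)_+$ that sends the product to the bracket and kills the bracket and the unit.
The Beilinson--Drinfeld operad is $\BD_0=((\PP_0)_+[\hbar],\hbar\beta)$, where $\hbar$ has degree zero; one may extend scalars to $\kk[[\hbar]]$, as in \cite{CG2}.
Since $\beta\lambda=0$, the derivation acts on $\Disj_M^{\PP_0}$.
The proof of Proposition~\ref{prop:algebras} shows that $\BD_0$-valued prefactorization algebras are the algebras over $(\Disj_M^{\PP_0}[\hbar],\hbar\beta)$.

\begin{proposition}\label{prop:BD}
The derivation $\beta$ lifts to $\hoDisj_M^{\PP_0}$, and
\[
\bigl(\hoDisj_M^{\PP_0}[\hbar],\,d+\hbar\beta\bigr)\longrightarrow\bigl(\Disj_M^{\PP_0}[\hbar],\,\hbar\beta\bigr)
\]
is a cofibrant resolution over $\kk[\hbar]$.
\end{proposition}

\begin{proof}
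The derivation $\beta$ acts on $T$, preserves the weight, and commutes with restrictions.
It therefore induces a square-zero coderivation of $T^\ash$, and one of $D$ that anticommutes with $\delta$.
We have $\theta\beta=0$, because the bracket kills the unit.
So the formula $\beta u=-u\beta$ defines a square-zero derivation of the resolution, which anticommutes with $d$ and is compatible with $p$.

Filter both sides by the weight.
In each weight, filter further by the number of brackets, which is bounded and which $\beta$ increases.
The associated graded map is the quasi-isomorphism $(\Omega D)[\hbar]\to G[\hbar]$.
The source is cofibrant, since its generators can be attached by increasing weight and, in each weight, by decreasing number of brackets.
\end{proof}

\subsection{Two counterexamples}\label{sec:counter}

\begin{example}[Theorem~\ref{thmC} fails for $\EE_0$]
Let $\sC$ be the poset of round open disks in the plane, with disjointness as orthogonality.
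Take three mutually tangent unit disks inside a large disk.
The convex hull of any two of them meets the third, so no disk contains two of them and avoids the third.
The corresponding ternary operation of the prefactorization operad of $\sC$ is therefore not generated by operations of arity at most two.
\end{example}

\begin{example}[Theorem~\ref{thmA} fails for some Koszul Hopf operads]
Consider algebras with a bilinear product and a unit, subject to no other relation.
Their operad is a Hopf operad, and its non-unital part is free, hence Koszul.
Let $M=U\sqcup V$ be the discrete space with two points, and let $O$ be the operad of prefactorization algebras on $M$ with values in such algebras.
As in Proposition~\ref{prop:algebras}, the structure maps are products of extension maps.
So $O$ is the linearization of an operad in sets, whose operations are represented by bracketed words.
It satisfies
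\begin{equation}\label{eq:interchange}
(ab)(a'b')=(aa')(bb')
\end{equation}
for $a,a'$ of color $U$ and $b,b'$ of color $V$.
We claim that $O$ has no presentation with generators of arity at most two and relations of arity at most three.
In particular, it is not Koszul with respect to any generators of arity at most two.

Put $F(\emptyset)=0$, $F(U)=\NN\times0$, $F(V)=0\times\NN$, and $F(M)=\NN^2$.
Let the product be addition, with the single exception $(1,1)\cdot(1,1)=(0,0)$.
We check that every equality in $O$ between words with at most three letters holds in $F$.
Letters of color $\emptyset$ can be replaced by units.
If no letter has color $M$, then every product has a factor on a coordinate axis, so both words evaluate to the sum of their letters.
If some letter has color $M$, then the two words differ only by commutativity.
To see this, evaluate them on distinct nonzero elements in the prefactorization algebra whose value on $M$ is the commutative unital magma obtained from $(\NN^2,+)$ by freely adjoining the letters of color $M$.
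Since $F(M)$ is commutative, the equality holds in $F$.

A presentation of the stated form would thus make the linearization of $F$ an $O$-algebra with the given product.
But for $a=a'=(1,0)$ and $b=b'=(0,1)$, the two sides of \eqref{eq:interchange} are $(0,0)$ and $(2,2)$.
\end{example}

\end{document}
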